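# The shape space figure-8 does not exist for Newtonian gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1999 Montgomery proposed a symmetric periodic solution of the three-body problem with two equal masses whose shape curve is a figure eight. Yu proved that it exists for the potentials $1/r^\alpha$ with $1<\alpha<2$. For the Newtonian exponent $\alpha=1$, he proved existence under the hypothesis that the collinear Schubart orbit does not minimize the action. We settle the Newtonian case for every mass ratio: the solution does not exist, whether minimizing or not. Consequently Yu's hypothesis always fails. The Schubart orbit is the unique minimizer, and Yu's solutions converge to it as $\alpha\downarrow1$. The proof uses a differential inequality for a quantity of Laplace–Runge–Lenz type and needs no numerical computation.

## 1. Introduction

### 1.1 The problem

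Consider three bodies $x_1,x_2,x_3\in\mathbb C$ with centre of mass at the origin, moving according to

$$\ddot x_j=\sum_{k\ne j}m_k\frac{x_k-x_j}{|x_k-x_j|^{\alpha+2}} .\tag{1}$$

We assume $m_1=m_2$. After scaling, $m_1=m_2=1$ and $m_3=m>0$.

A **shape space figure-8** of period $4T$ is a collision-free, $4T$-periodic solution with zero angular momentum such that:

1. $x(-t)=\overline{x(t)}$ and $(x_1,x_2,x_3)(2T-t)=-(x_2,x_1,x_3)(t)$;
2. $x_1(0)<x_2(0)<x_3(0)$;
3. the bodies are collinear only at the integer multiples of $T$.

These conditions are equivalent to (a)–(d) of [11, Theorem 1.1]. Listing the middle body at each collinear instant gives the *syzygy sequence* $2313$.

Let $\Omega$ be the set of centred $H^1$ paths on $[0,T]$ such that $x(0)$ is real, $x_1(0)\le x_2(0)\le x_3(0)$, and $x_3(T)=0$. The action is

$$\mathcal A_\alpha(x)=\int_0^T\Big(\frac12\sum_j m_j|\dot x_j|^2+\sum_{j<k}\frac{m_jm_k}{\alpha|x_j-x_k|^\alpha}\Big)dt .$$

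A **Schubart quarter** is a real path in $\Omega$ that solves (1) with $\alpha=1$ on $(0,T]$, satisfies $x_1<x_3<x_2$ there, and has

$$x_1(0)<x_2(0)=x_3(0),\qquad \dot x_1(0)=0,\qquad \dot x_1(T)=\dot x_2(T).$$

It is one quarter of Schubart's collinear periodic collision orbit, whose existence was proved by Moeckel [5] and Venturelli [10].

### 1.2 Previous results

Montgomery [8] attempted to obtain the Newtonian shape space figure-8 by minimizing $\mathcal A_1$ on $\Omega$. His proof contained an error; see [11] and the appendix of [1]. To my knowledge, the best result so far is the following.

**Theorem Y** (Yu [11, Theorem 1.1, Propositions 2.1 and 2.2]). *Let $m,T>0$ and $1\le\alpha<2$. Then $\mathcal A_\alpha$ attains its infimum on $\Omega$.*

* *If $1<\alpha<2$, every minimizer is collision-free and extends to a shape space figure-8.*
* *If $\alpha=1$, every minimizer is either collision-free or a Schubart quarter. A shape space figure-8 exists provided the Schubart quarters $x^*$ satisfy*

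$$\mathcal A_1(x^*)>\inf_\Omega\mathcal A_1. \tag{Y}$$

Yu asked whether (Y) can be verified or disproved for some choice of masses.

Related results do not decide the Newtonian case. Montgomery [7] treats strong forces. Moeckel and Montgomery [6] realize all reduced syzygy sequences for nearly equal masses, but with nonzero angular momentum. Kuang, Ouyang, Xie and Yan [2], and Kuang and Yan [3], prove a dichotomy like Yu's for the Broucke–Hénon orbit.

### 1.3 New results

Throughout, $m>0$ and $T>0$ are arbitrary.

**Theorem 1.** *For $\alpha=1$ there is no shape space figure-8. Hence, for $1\le\alpha<2$, a shape space figure-8 exists if and only if $\alpha>1$.*

This concerns all solutions, not only minimizers. It follows from a statement about a single arc.

**Theorem 2.** *Let $\alpha=1$, and let $x$ be a collision-free solution on $[0,T]$ with zero angular momentum. Suppose that:*

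* *$x(0)$ is real, $x_1(0)<x_2(0)<x_3(0)$, and $\operatorname{Re}\dot x(0)=0$;*
* *the bodies are not collinear for $0<t<T$;*
* *$x_3(T)=0$.*

*Then $\frac{d}{dt}|x_2-x_1|<0$ at $t=T$.*

The first quarter of a shape space figure-8 satisfies these hypotheses, and its second symmetry gives $\dot x_1(T)=\dot x_2(T)$. So Theorem 2 and Theorem Y imply Theorem 1.

We also answer Yu's question for all masses.

**Theorem 3.** *There is exactly one Schubart quarter $x^*$, and $\mathcal A_1(x)>\mathcal A_1(x^*)$ for every $x\in\Omega\setminus\{x^*\}$. In particular, (Y) is false for every mass ratio.*

Finally, we describe the solutions that do exist and how they disappear.

**Theorem 4.**

*(a) For $1<\alpha<2$, the shape curve $\big(x_3-\frac{x_1+x_2}2\big)/(x_2-x_1)$ of every shape space figure-8 has exactly one double point, at $0$. Its two lobes are star-shaped with respect to $0$ and enclose the collision points $\pm\frac12$.*

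*(b) If $x^\alpha$ is any minimizer of $\mathcal A_\alpha$ on $\Omega$, then $x^\alpha\to x^*$ strongly in $H^1$ as $\alpha\downarrow1$.*

We make no claim about solutions that lack the symmetries or have additional collinear instants.

Sections 2–5 give a self-contained proof of Theorem 2. Section 6 proves Theorems 3 and 4. Two preliminary tools have precedents. The matrix Riccati equation of Lemma 3 was used for syzygy problems by Tsygvintsev [9] and by Link, Osburg, Scholz and Quaschner [4]. Lemma 2 is related to the torque argument of [4] and to the monotonicity results for minimizers in [3]. The main new ingredient is the differential inequality of Section 4.

## 2. Notation and identities

In Sections 2–4, $x$ satisfies the hypotheses of Theorem 2. Write $u\wedge u'=\operatorname{Im}(\bar uu')$ and $\langle u,u'\rangle=\operatorname{Re}(\bar uu')$. Put $\varepsilon=1/m$ and

$$q_j=x_3-x_j,\qquad r_j=|q_j|,\qquad p_j=\dot x_j\qquad(j=1,2),$$

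$$y=x_2-x_1=q_1-q_2,\qquad r=|y|,\qquad z=\tfrac12(q_1+q_2).$$

**We assume, for a contradiction, that $\dot r(T)\ge0$.**

The equations of motion are

$$\dot q_j=-p_j-\varepsilon(p_1+p_2),\qquad \dot p_1=\frac{mq_1}{r_1^3}+\frac y{r^3},\qquad \dot p_2=\frac{mq_2}{r_2^3}-\frac y{r^3}.\tag{2}$$

In particular,

$$\dot y=p_2-p_1,\qquad \ddot y=\frac{mq_2}{r_2^3}-\frac{mq_1}{r_1^3}-\frac{2y}{r^3}.\tag{3}$$

At time $T$ we have $q_1=-q_2=y/2$.

Let $\Delta=q_1\wedge q_2=y\wedge q_1=y\wedge q_2=y\wedge z$. After complex conjugation if necessary, $\Delta>0$ on $(0,T)$.

The vanishing of the angular momentum can be written in either of the forms

$$q_1\wedge p_1+q_2\wedge p_2=0,\qquad \tfrac12\,y\wedge\dot y+\tfrac{2m}{m+2}\,z\wedge\dot z=0.\tag{4}$$

Define

$$A=y\wedge p_1,\quad C=q_1\wedge p_1=-q_2\wedge p_2,\quad J=-y\wedge\dot y,\quad D=p_2\wedge p_1,\quad L=C+\varepsilon A .$$

Then $y\wedge p_2=A-J$, $\ q_2\wedge p_1=C-A$, and $q_1\wedge p_2=A-J-C$. From (2) and (3) we obtain

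$$q_2\wedge\dot q_2=L,\qquad q_1\wedge\dot q_1=-(L-\varepsilon J),\tag{5}$$

$$\dot A=D+\frac{m\Delta}{r_1^3},\qquad \dot C=-\varepsilon D-\frac{\Delta}{r^3},\qquad \dot L=\Delta\Big(\frac1{r_1^3}-\frac1{r^3}\Big),\tag{6}$$

$$\dot J=-m\Delta\Big(\frac1{r_2^3}-\frac1{r_1^3}\Big).\tag{7}$$

Cramer's rule, $\Delta\,u=(y\wedge u)\,q_j-(q_j\wedge u)\,y$ for $u\in\mathbb C$, gives

$$\Delta\,p_1=Aq_1-Cy,\qquad \Delta\,p_2=(A-J)q_2+Cy.\tag{8}$$

## 3. Geometry of the arc

**Lemma 1.** *The zeros of $\Delta$ at $0$ and $T$ are simple. Moreover, $A(0)>0$ and $J(0)>0$.*

*Proof.* At either endpoint, choose axes in which the bodies are at real points $X_j$, and put $V_j=\operatorname{Im}\dot x_j$. Then $\sum m_jV_j=\sum m_jX_jV_j=0$. Hence $m_jV_j=c\,n_j$ for some real $c$, where

$$n=(X_3-X_2,\ X_1-X_3,\ X_2-X_1).$$

Differentiating $\Delta$ gives $\dot\Delta=\sum n_jV_j=c\sum n_j^2/m_j$. If $c=0$, the motion would be collinear for all time. So $c\neq0$.

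At $t=0$, in the original axes, we have $c>0$, $p_1=icr_2$ and $p_2=-icr_1$. Thus $A(0)=crr_2>0$ and $J(0)=cr(r_1+r_2)>0$. ∎

On $[0,T)$ we have $z\ne0$. Let $\psi$ be the continuous argument of $z/y$ with $\psi(0)=0$. Then $0<\psi<\pi$ on $(0,T)$.

**Lemma 2.** *On $[0,T)$ we have $J>0$, $\dot\psi>0$, $\psi<\pi/2$ and $r_2<r_1$.*

*Proof.* By (4), $J(T)=0$ and

$$\dot\psi=J\Big(\frac{m+2}{4m|z|^2}+\frac1{r^2}\Big).$$

Since $r_1^2-r_2^2=2r|z|\cos\psi$, equation (7) gives $\dot J\cos\psi\le0$. Therefore

$$\frac d{dt}(J\cos\psi)\le-J^2\sin\psi\,\Big(\frac{m+2}{4m|z|^2}+\frac1{r^2}\Big)\le0 .$$

As $J\cos\psi\to0$ when $t\to T$, it is nonnegative on $[0,T)$. If it vanished at some $t_0<T$, it would vanish on $(t_0,T)$, and the displayed inequality would force $J=0$ there. By analyticity $J\equiv0$, contrary to Lemma 1.

So $J\cos\psi>0$ on $[0,T)$. Both factors are positive at $0$, hence throughout. All four claims follow. ∎

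**Lemma 3.** *The functions $A$, $C$ and $L$ are positive on $[0,T]$. On $(0,T)$ we have $\dot A>0$ and $\dot C<0$. The ratio $v=C/A$ decreases strictly to $v(T)=\frac12$.*

*Proof.* We first show that $D>0$ on $(0,T)$. Regard $q=(q_1,q_2)$ and $p=(p_1,p_2)$ as columns. By (8), $p=\Pi q$ with the real symmetric matrix

$$\Pi=\frac1\Delta\begin{pmatrix}A-C&C\\ C&A-J-C\end{pmatrix}.$$

By (2), $\dot q=-Gp$ and $\dot p=Wq$, where

$$G=\begin{pmatrix}1+\varepsilon&\varepsilon\\ \varepsilon&1+\varepsilon\end{pmatrix},\qquad W=\begin{pmatrix}mr_1^{-3}+r^{-3}&-r^{-3}\\-r^{-3}&mr_2^{-3}+r^{-3}\end{pmatrix}$$

are positive definite. Since $\Delta\ne0$, the vectors $\operatorname{Re}q$ and $\operatorname{Im}q$ span $\mathbb R^2$. Hence $\dot\Pi=W+\Pi G\Pi$, which is positive definite.

For $\tau\in\{0,T\}$, write $q(\tau)=u\,e_\tau$ with $|u|=1$ and $e_\tau\in\mathbb R^2\setminus\{0\}$. Put $X(t)=\operatorname{Re}(\bar uq(t))$, so that $\Pi X=\operatorname{Re}(\bar up)$. Then

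$$e_\tau^{\mathsf T}\Pi e_\tau=(2e_\tau-X)^{\mathsf T}\operatorname{Re}(\bar up)+(X-e_\tau)^{\mathsf T}\Pi(X-e_\tau).$$

We have $X-e_\tau=O(|t-\tau|)$, and $\Pi=O(|t-\tau|^{-1})$ by Lemma 1. Therefore

$$\lim_{t\to\tau}e_\tau^{\mathsf T}\Pi(t)e_\tau=\big(\langle q_1,p_1\rangle+\langle q_2,p_2\rangle\big)(\tau).$$

This limit is $0$ for $\tau=0$, and it is $-\frac12r(T)\dot r(T)\le0$ for $\tau=T$. Since $\dot\Pi$ is positive definite,

$$e_0^{\mathsf T}\Pi e_0>0>e_T^{\mathsf T}\Pi e_T\qquad\text{on }(0,T).$$

Thus $\det\Pi<0$, and $D=-\Delta\det\Pi>0$.

Now (6) gives $\dot A>0$ and $\dot C<0$. The remaining claims follow from $A(0)>0$ and $C(T)=A(T)/2$. ∎

Define continuous angles on $[0,T]$, all zero at $t=0$, by

$$y=re^{-i\omega},\qquad q_1=r_1e^{-i\chi},\qquad q_2=r_2e^{i\phi}.$$

By (5) and the definition of $J$,

$$\dot\omega=\frac J{r^2},\qquad \dot\chi=\frac{L-\varepsilon J}{r_1^2},\qquad \dot\phi=\frac L{r_2^2}.\tag{9}$$

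Put

$$S=\sin\phi-\sin\chi,\qquad N=\sin\omega-\sin\chi,\qquad \frac{q_1}{y}=\frac12+\frac zy=\sigma+i\nu .$$

By Lemma 2, $\sigma\ge\frac12$ and $\nu\ge0$.

**Lemma 4.** *On $[0,T]$ we have*

$$0\le\omega<\frac\pi2,\qquad |\chi|<\frac\pi2,\qquad 0\le\phi<\frac{3\pi}2,\qquad S\ge0,\qquad N\ge0 .$$

*Also $S(0)=N(0)=S(T)=0$.*

*Proof.* Since $J>0$ on $[0,T)$, equations (4) and (9) show that both $\omega$ and $\arg z=\psi-\omega$ increase strictly from $0$. Their sum is less than $\pi/2$. So $0\le\omega<\pi/2$, including at $T$.

Next, $\omega-\chi=\arg(\sigma+i\nu)\in[0,\pi/2)$. Hence $-\pi/2<\chi\le\omega<\pi/2$ and $N\ge0$.

Since $\Delta>0$ on $(0,T)$, the angle $\phi+\chi=\arg(q_2/q_1)$ lies in $[0,\pi]$. It equals $\pi$ at $T$. This gives $S(T)=0$, $\phi<3\pi/2$ and $\phi-\chi<2\pi$. By (9) and Lemmas 2 and 3, $\dot\phi>0$ and $\dot\phi\ge\dot\chi$. So $\phi\ge0$, $\phi-\chi\ge0$, and

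$$S=2\cos\frac{\phi+\chi}2\,\sin\frac{\phi-\chi}2\ge0. \qquad ∎$$

In particular, $\operatorname{Re}y>0$ and $\operatorname{Re}q_1>0$. In addition to $v=C/A$, introduce the ratios

$$b=\frac JA,\qquad \mu=\frac{\operatorname{Re}q_1}{\operatorname{Re}y}=\sigma+\nu\tan\omega,\qquad \rho=\frac{r_1}r,\qquad\lambda=\rho^{-3}.$$

Note that $\operatorname{Re}q_2=(\mu-1)\operatorname{Re}y$.

**Lemma 5.** *On $(0,T)$ we have*

$$\tfrac12\le v\le\mu,\qquad b>0,\qquad b(\mu-1)\le2\mu-1,\qquad 0<\lambda\le8,\tag{10}$$

$$\rho^2\le\max\Big\{\mu^2,\ \frac\mu2+\varepsilon\Big(\mu-\frac12\Big)\Big\}.\tag{11}$$

*Proof.* We already know that $v\ge\frac12$ and $b>0$. Since $\rho\ge\sigma\ge\frac12$, we have $\lambda\le8$.

By (2), $\operatorname{Re}\dot p_1>0$, so $\operatorname{Re}p_1>0$ on $(0,T]$. By (8), $\Delta\operatorname{Re}p_1=A(\mu-v)\operatorname{Re}y$. Hence $v\le\mu$.

The inequality $b(\mu-1)\le 2\mu-1$ is trivial when $\frac12\le\mu\le1$. If $\mu(t)>1$, then $\cos\phi(t)>0$, so $\phi(t)<\pi/2$ by Lemma 4. As $\phi$ is increasing, $\operatorname{Re}q_2>0$ on $[0,t]$. By (2), $\operatorname{Re}(\dot p_1+\dot p_2)>0$ on $[0,t]$. So at time $t$, by (8),

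$$0<\Delta\operatorname{Re}(p_1+p_2)=A\,[\,2\mu-1-b(\mu-1)\,]\operatorname{Re}y .$$

This proves (10).

For (11), note that

$$p_1\wedge\dot p_1=-\frac{mC}{r_1^3}-\frac A{r^3}<0 .$$

Thus the slope $\operatorname{Im}p_1/\operatorname{Re}p_1$ is decreasing, and body 1 traces the graph of a concave function. Since $\operatorname{Im}x_1(0)=0$ and $\operatorname{Im}x_1(T)=\frac12r(T)\sin\omega(T)\ge0$, we get $\operatorname{Im}x_1\ge0$ throughout.

Now $(m+2)x_1=-(y+mq_1)=-my(\varepsilon+\sigma+i\nu)$. So $\operatorname{Im}x_1\ge0$ means $\nu\le(\sigma+\varepsilon)\tan\omega$. Multiplying by $\nu$ gives $\nu^2\le(\sigma+\varepsilon)(\mu-\sigma)$, and therefore

$$\rho^2=\sigma^2+\nu^2\le\mu\sigma+\varepsilon(\mu-\sigma).$$

The right side is affine in $\sigma\in[\frac12,\mu]$. Its endpoint values give (11). ∎

## 4. The differential inequality and the proof of Theorem 2

Along a Kepler orbit $q=|q|e^{i\phi}$ with $\ddot q=-mq/|q|^3$, the quantity $(q\wedge\dot q)\operatorname{Re}\dot q+m\sin\phi$ is constant. Up to sign, it is a component of the Laplace–Runge–Lenz vector. This suggests considering

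$$Z=L\operatorname{Re}\dot y-mS .$$

We have $S(T)=J(T)=0$, so the boundary conditions give

$$Z(0)=0,\qquad Z(T)=L(T)\,\dot r(T)\cos\omega(T)\ge0.\tag{12}$$

We will show that $Z(T)<0$.

Put $g=\operatorname{Re}y/r^3>0$, so that $\operatorname{Re}q_1/r_1^3=g\lambda\mu$. By (9) and (3),

$$\dot S=L\frac{\operatorname{Re}q_2}{r_2^3}-(L-\varepsilon J)g\lambda\mu,\qquad \operatorname{Re}\ddot y=m\frac{\operatorname{Re}q_2}{r_2^3}-mg\lambda\mu-2g .$$

The terms containing $r_2^{-3}$ cancel in $\dot Z$. We find

$$\dot Z=\dot L\operatorname{Re}\dot y-g\,(2L+\lambda\mu J),\qquad \dot N=g\,[\,J-(L-\varepsilon J)\lambda\mu\,].\tag{13}$$

By (8), $\Delta\dot y=(2C-A)y-Jq_2$. Together with (6), this gives

$$\dot L\operatorname{Re}\dot y=gA\,(\lambda-1)\,[\,2v-1+b(1-\mu)\,].\tag{14}$$

This is the only term of $\dot Z$ that can be positive. We absorb it using a multiple of $N$.

For a constant $\vartheta\ge0$, set

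$$w=\frac LA=v+\varepsilon,\qquad\kappa=\vartheta w,\qquad F_\vartheta=Z+\kappa N .$$

With $a_+=\max\{a,0\}$, define

$$H_\vartheta=w(2+\kappa\lambda\mu)+b\,[\lambda\mu(1-\varepsilon\kappa)-\kappa]-(\lambda-1)_+\,[\,2v-1+b(1-\mu)\,].\tag{15}$$

**Lemma 6.** *Let $k=\min\{0,\dot L/L\}$. Then on $(0,T)$,*

$$\dot F_\vartheta\le kF_\vartheta-gAH_\vartheta .$$

*Proof.* By (13),

$$\dot F_\vartheta=\dot L\operatorname{Re}\dot y+\dot\kappa N-gA\Big(w(2+\kappa\lambda\mu)+b[\lambda\mu(1-\varepsilon\kappa)-\kappa]\Big).$$

If $\lambda\ge1$, then $\dot L\ge0$ and $k=0$. Also $\dot\kappa N=\vartheta\dot vN\le0$. The claim follows from (14).

If $\lambda<1$, then $k=\dot L/L<0$. Since $S\ge0$,

$$\dot L\operatorname{Re}\dot y=k(Z+mS)\le kZ .$$

Since $\dot A>0$ and $N\ge0$,

$$\dot\kappa N=\kappa\Big(\frac{\dot L}L-\frac{\dot A}A\Big)N\le k\kappa N .$$

Adding these two inequalities gives the claim. ∎

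The next lemma is purely algebraic and is proved in Section 5.

**Lemma 7.** *Let $\varepsilon>0$ and put*

$$v_0=\frac{7+2\varepsilon}{12},\qquad \vartheta_0=\frac2{3(1+\varepsilon)^2}.$$

*Suppose that the real numbers $v,\mu,b,\rho$ and $\lambda=\rho^{-3}$ satisfy (10) and (11).*

*(a) If $v\le v_0$, then $H_0>0$.*

*(b) If $v\ge v_0$, then $H_{\vartheta_0}>0$.*

**Proof of Theorem 2.** By Lemma 3, $v$ decreases strictly to $\frac12<v_0$. So there is $t_*\in[0,T)$ with $v>v_0$ on $(0,t_*)$ and $v<v_0$ on $(t_*,T)$. The first interval may be empty. Let $E(t)=\exp\big(-\int_0^tk\big)$, which is positive and $C^1$ on $[0,T]$.

By Lemmas 5, 6 and 7(b), $EF_{\vartheta_0}$ is nonincreasing on $[0,t_*]$. It vanishes at $0$. Since $N\ge0$,

$$Z(t_*)\le F_{\vartheta_0}(t_*)\le0 .$$

By Lemmas 5, 6 and 7(a), $EZ=EF_0$ is strictly decreasing on $[t_*,T]$. Hence $Z(T)<0$, contradicting (12). Therefore $\dot r(T)<0$. ∎

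## 5. Proof of Lemma 7

### Part (a)

We have

$$H_0=\big[2w-(\lambda-1)_+(2v-1)\big]+b\,\big[\lambda\mu-(\lambda-1)_+(1-\mu)\big].$$

The first bracket is at least $2(v+\varepsilon)-7(2v-1)=12(v_0-v)\ge0$. The second equals $\lambda\mu$ if $\lambda\le1$, and $\mu+(\lambda-1)(2\mu-1)$ if $\lambda\ge1$. It is positive in both cases, and $b>0$.

### Part (b)

Write $\vartheta=\vartheta_0$. Regard $H_\vartheta$ as an affine function $h(b)$, with the other variables fixed. By (10), it suffices to prove:

1. $h(0)>0$;
2. the slope of $h$ is nonnegative if $\mu\le1$;
3. $h\big(\frac{2\mu-1}{\mu-1}\big)>0$ if $\mu>1$.

We shall use

$$\Big(\frac2{1+\varepsilon}\Big)^{3/2}>\frac2{3+\varepsilon}\qquad(0<\varepsilon\le3).\tag{16}$$

This holds because $(1+\varepsilon)^3/(3+\varepsilon)^2$ is increasing and equals $16/9<2$ at $\varepsilon=3$.

**Step 1.** We have $h(0)=w(2+\kappa\lambda\mu)-(\lambda-1)_+(2v-1)$. This is positive for $\lambda\le1$ and affine in $\lambda\in[1,8]$. So it suffices to check the expression at $\lambda=8$.

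Put $s=w/(1+\varepsilon)>0$. Then $v=s+(s-1)\varepsilon$ and $8\kappa w=\frac{16}3s^2$. Since $\mu\ge v$, the value at $\lambda=8$ is at least

$$7+2\varepsilon-v\big(12-\tfrac{16}3s^2\big)=\Big[7-s\big(12-\tfrac{16}3s^2\big)\Big]+\varepsilon\Big[2-(s-1)\big(12-\tfrac{16}3s^2\big)\Big].$$

The maximum of $s(12-\frac{16}3s^2)$ over $s>0$ is $4\sqrt3<7$, attained at $s=\sqrt3/2$. Also,

$$(s-1)\big(12-\tfrac{16}3s^2\big)=\tfrac{16}3(s-1)\big(\tfrac32-s\big)\big(\tfrac32+s\big).$$

For $s>0$ this is positive only when $1<s<\frac32$, and there it is at most $\frac{16}3\cdot\frac1{16}\cdot3=1$. Both brackets are therefore positive.

**Step 2.** Let $\mu\le1$. The slope of $h$ is

$$K(\lambda)=\lambda\mu(1-\varepsilon\kappa)-\kappa-(\lambda-1)_+(1-\mu).$$

From $v_0\le v\le\mu\le1$ we get

$$\varepsilon\le\frac52,\qquad\kappa\le\frac2{3(1+\varepsilon)},\qquad1-\varepsilon\kappa\ge\frac{3+\varepsilon}{3(1+\varepsilon)}.\tag{17}$$

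Suppose first that $\lambda<1$. Then $\rho>1\ge\mu$, so (11) gives

$$\rho^2\le\frac\mu2+\varepsilon\Big(\mu-\frac12\Big)\le\frac{\mu(1+\varepsilon)}2 .$$

By (16),

$$\lambda\mu\ge\mu^{-1/2}\Big(\frac2{1+\varepsilon}\Big)^{3/2}>\frac2{3+\varepsilon}.$$

With (17), this gives $K(\lambda)>0$.

On $[1,8]$ the function $K$ is affine, so we check its endpoint values. Using $\kappa\le\vartheta(\mu+\varepsilon)$, $\vartheta\varepsilon\le\frac16$ and $\frac12\le\mu\le1$, we get

$$K(1)\ge\mu-\vartheta(\mu+\varepsilon)(1+\varepsilon\mu)=\frac\mu3-\vartheta\varepsilon(1-\mu)^2\ge\frac16-\frac1{24}>0 .$$

Using $v_0\le\mu\le1$ and (17), we get

$$K(8)=15\mu-7-\kappa(1+8\varepsilon\mu)\ge\frac74+\frac{5\varepsilon}2-\frac{2+16\varepsilon}{3(1+\varepsilon)}=\frac{13-13\varepsilon+30\varepsilon^2}{12(1+\varepsilon)}>0 .$$

**Step 3.** Let $\xi=\mu-1>0$ and $b_1=(2\mu-1)/\xi$. At $b=b_1$, the last bracket in (15) equals $2(v-\mu)\le0$. Hence

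$$\xi\,h(b_1)\ge\lambda\mu B_1+wB_2,\tag{18}$$

where

$$B_1=(1+2\xi)(1-\varepsilon\kappa)+\xi\kappa w,\qquad B_2=2(1-\vartheta)\xi-\vartheta .$$

Since $w\le1+\varepsilon+\xi$ and $w^2-2\varepsilon w\ge-\varepsilon^2$,

$$\begin{aligned}B_1&=1+2\xi-\vartheta\varepsilon w+\vartheta\xi(w^2-2\varepsilon w)\\&\ge1+2\xi-\vartheta\varepsilon(1+\varepsilon)(1+\xi)\\&\ge(2\mu-1)\,\frac{3+\varepsilon}{3(1+\varepsilon)}>0 .\end{aligned}\tag{19}$$

If $B_2\ge0$, we are done. Suppose $B_2<0$. Then

$$\xi<\frac{\vartheta}{2(1-\vartheta)}=\frac1{3(1+\varepsilon)^2-2}<1 .$$

This forces $\varepsilon<3$. Indeed, $\varepsilon\ge3$ would give both $\xi<\frac1{46}$ and $\xi\ge v_0-1\ge\frac1{12}$.

Since $2(1-\vartheta)\ge\vartheta$,

$$-wB_2\le\vartheta(1+\varepsilon+\xi)(1-\xi)\le\vartheta(1+\varepsilon)=\frac2{3(1+\varepsilon)}.$$

By (18) and (19), it remains to show that

$$\lambda\mu(2\mu-1)>\frac2{3+\varepsilon}.$$

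If $\rho\le\mu$, the left side is at least $(2\mu-1)/\mu^2$. This is at least $\frac34>\frac23$, because $1<\mu<2$.

If $\rho>\mu$, then (11) and $\mu>1$ give $\rho^2\le(2\mu-1)(1+\varepsilon)/2$. So, by (16),

$$\lambda\mu(2\mu-1)\ge\frac{\mu}{\sqrt{2\mu-1}}\Big(\frac2{1+\varepsilon}\Big)^{3/2}>\frac2{3+\varepsilon}.$$

This proves Lemma 7 and completes the proofs of Theorems 1 and 2. ∎

## 6. Minimizers and weak forces

### Proof of Theorem 3

*No minimizer is collision-free.* Suppose $x$ is a collision-free minimizer of $\mathcal A_1$ on $\Omega$. Then $x$ solves (1), and the inequalities at $t=0$ are strict. The natural boundary conditions are

$$\operatorname{Re}\dot x(0)=0,\qquad\dot x_1(T)=\dot x_2(T).$$

Evaluating at $T$ shows that the angular momentum is zero.

Suppose the bodies are collinear at some $t_0\in(0,T)$. Reflect $x|_{[t_0,T]}$ in their common line, which passes through the origin. The result is another collision-free minimizer in $\Omega$, so it is smooth. Hence all velocities at $t_0$ lie along that line, and the motion is collinear throughout. This is impossible without a collision, because the middle body is 2 at time $0$ and 3 at time $T$.

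Thus Theorem 2 applies, and it contradicts $\dot x_1(T)=\dot x_2(T)$. By Theorem Y, minimizers exist and every minimizer is a Schubart quarter.

*The Schubart quarter is unique.* Let $x$ and $\tilde x$ be two Schubart quarters. Put $d=x-\tilde x$ and $\Phi=\sum m_jd_j\dot d_j$. The potential $U=\sum_{j<k} m_jm_k/|x_j-x_k|$ is convex on the convex set $\{x_1<x_3<x_2\}\subset\mathbb R^3$. So on $(0,T]$,

$$\dot\Phi=\sum m_j\dot d_j^{\,2}+d\cdot\big(\nabla U(x)-\nabla U(\tilde x)\big)\ge\sum m_j\dot d_j^{\,2}.$$

At $T$ we have $d_3=0$, $d_1=-d_2$ and $\dot d_1=\dot d_2$, so $\Phi(T)=0$. In Jacobi coordinates,

$$\Phi=\frac{m+2}{m+1}\,d_1\dot d_1+\frac m{m+1}\,(d_2-d_3)(\dot d_2-\dot d_3).$$

As $t\to0$, the first term tends to $0$ because $\dot d_1(0)=0$. Sundman's binary collision estimates (see [11, Proposition 4.1]) give $x_2-x_3\sim ct^{2/3}$ with $c>0$ and $\dot x_2-\dot x_3=O(t^{-1/3})$, and likewise for $\tilde x$. So the second term is $O(t^{1/3})$.

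Thus $\Phi(0^+)=\Phi(T)=0$, and $d$ is constant. The conditions $d_2=d_3$ at $0$, and $d_3=d_1+d_2=0$ at $T$, give $d=0$. ∎

### Proof of Theorem 4

(a) The proofs of Lemmas 1 and 2 hold unchanged for every $\alpha>0$, with the exponent $3$ in (7) replaced by $\alpha+2$. So, after conjugation if necessary, the curve $z/y$ starts at a real point greater than $\frac12$. For $0<t<T$ it lies in the open first quadrant and has strictly increasing argument. It reaches $0$ at time $T$.

The symmetries give

$$(z/y)(-t)=\overline{(z/y)(t)},\qquad (z/y)(2T-t)=-(z/y)(t).$$

Hence on $[-T,T]$ the curve is a simple loop, star-shaped with respect to $0$ and enclosing $\frac12$. Apart from $0$, it lies in the open right half-plane. The other half of the curve is its image under multiplication by $-1$.

(b) Along $x^*$ we have $x_2-x_3\sim ct^{2/3}$ as $t\to0$, and there is no other collision. Dominated convergence gives $\mathcal A_\alpha(x^*)\to\mathcal A_1(x^*)$ as $\alpha\downarrow1$. So

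$$\limsup_{\alpha\downarrow1}\mathcal A_\alpha(x^\alpha)\le\mathcal A_1(x^*).\tag{20}$$

The closed cones of admissible initial and final configurations meet only at $0$. Hence $|x(0)|\le c'|x(T)-x(0)|$ for all $x\in\Omega$, with a constant $c'$. Together with (20), this bounds $x^\alpha$ in $H^1$ for $\alpha$ near $1$.

Every sequence $\alpha_n\downarrow1$ therefore has a subsequence along which $x^{\alpha_n}$ converges weakly in $H^1$, and uniformly, to some $x\in\Omega$. The kinetic integral is weakly lower semicontinuous, and Fatou's lemma applies to the potential integrals. So (20) gives $\mathcal A_1(x)\le\mathcal A_1(x^*)$, and $x=x^*$ by Theorem 3.

The two lower bounds and (20) then force the kinetic integrals to converge to that of $x^*$. Hence the convergence is strong in $H^1$. ∎

## References

1. A. Chenciner and R. Montgomery, *A remarkable periodic solution of the three-body problem in the case of equal masses*, Ann. of Math. 152 (2000), 881–901.
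2. W. Kuang, T. Ouyang, Z. Xie and D. Yan, *The Broucke–Hénon orbit and the Schubart orbit in the planar three-body problem with equal masses*, arXiv:1607.00580.
3. W. Kuang and D. Yan, *Geometric properties of minimizers in the planar three-body problem with two equal masses*, arXiv:1712.04085.
4. M. Link, L. Osburg, M. Scholz and M. Quaschner, *Dropping three bodies: moment of inertia and side ordering*, arXiv:2611.41774.
5. R. Moeckel, *A topological existence proof for the Schubart orbits in the collinear three-body problem*, Discrete Contin. Dyn. Syst. Ser. B 10 (2008), 609–620.
6. R. Moeckel and R. Montgomery, *Realizing all reduced syzygy sequences in the planar three-body problem*, Nonlinearity 28 (2015), 1919–1935.
7. R. Montgomery, *The N-body problem, the braid group, and action-minimizing periodic solutions*, Nonlinearity 11 (1998), 363–376.
8. R. Montgomery, *Figure 8s with three bodies*, preprint, 1999.
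9. A. Tsygvintsev, *Velocity syzygies and bounding syzygy moments in the planar three-body problem*, arXiv:2407.09800.
10. A. Venturelli, *A variational proof of the existence of von Schubart's orbit*, Discrete Contin. Dyn. Syst. Ser. B 10 (2008), 699–717.
11. G. Yu, *Shape space figure-8 solution of three body problem with two equal masses*, Nonlinearity 30 (2017), 2279–2307; arXiv:1507.02892. Statement numbers refer to the arXiv version.
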